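\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\RCD}{RCD}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Harmonic spinors under a lower Ricci bound]{Harmonic spinors over non-collapsed manifolds with a lower Ricci bound, and the K3 surface}
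\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 53C27, 53C26}
\keywords{Almost nonnegative Ricci curvature; harmonic spinors; neck analysis; K3 surface.}

\begin{document}

\begin{abstract}
We prove that a closed spin four-manifold of nonzero signature which carries non-collapsed metrics of almost nonnegative Ricci curvature is diffeomorphic to the K3 surface. It suffices that the Ricci curvature be bounded below and the scalar curvature be almost nonnegative. This removes the upper Ricci bound from a theorem of Kapovitch and Lott. The proof rests on two results valid in all dimensions $n\ge4$. First, a non-collapsed Ricci limit of manifolds with almost parallel harmonic spinors is smooth outside a closed set of codimension four. Second, by a three circles argument, the property of being almost parallel passes through a degenerating neck modelled on $\R^n/\Gamma$, although no upper curvature bound is available there.
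\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected spin manifold of dimension $n\ge4$, with Dirac operator $D$. By the Lichnerowicz formula, a solution of $D\psi=0$ satisfies
\begin{equation}\label{eq:lich}
 \Delta|\psi|^2=2|\nabla\psi|^2+\tfrac12\Scal|\psi|^2 .
\end{equation}
If $\hat A(M)\neq0$, the index theorem provides a nonzero solution, and if moreover $\Scal\ge0$, this solution is parallel. For $n=4$, where $-8\hat A(M)$ is the signature, $M$ is then a K3 surface; see \cite{Hi,LM}. This article concerns the stability of this conclusion in the class of metrics with
\begin{equation}\label{eq:class}
 \diam(M,g)\le1,\qquad \vol(M,g)\ge v,\qquad \Ric\ge-K,\qquad \Scal\ge-\eps ,
\end{equation}
where $v,K>0$ are fixed and $\eps$ is small. This class contains the non-collapsed metrics of almost nonnegative Ricci curvature. The condition on $\Ric$ cannot be dropped: by the Gromov--Lawson construction, a connected sum of K3 with copies of $S^2\times S^2$ satisfies the other three conditions for every $\eps>0$, with $v$ fixed.

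Gromov and Gallot showed that almost nonnegative Ricci curvature gives a bound on $|\hat A(M)|$ depending only on $n$; see \cite{Lo}. Kapovitch and Lott \cite{KL} determined the manifold itself when $n=4$ and $\hat A(M)\ne0$, under the additional hypothesis $\Ric\le K$: for small $\eps$, it is diffeomorphic to the K3 surface. The upper bound is used throughout their argument. With it, a degenerating sequence converges to an orbifold, and the topology which is lost is carried by a finite tree of Ricci-flat ALE spaces \cite{An,Ba,BKN,CN}. These spaces have zero mass, so Witten's argument \cite{Wi}, in the form given by Nakajima \cite{Na}, shows that they are hyperk\"ahler.

None of this structure exists under a lower bound alone. Non-collapsed four-manifolds with positive Ricci curvature can have arbitrarily large Betti numbers \cite{Pe}, the singular set of a limit can be dense, and tangent cones need not be unique \cite{CC2,CoN}. A bubble is a priori only a metric space, and it has no ADM mass. To our knowledge it has remained open whether the upper bound in \cite{KL} is necessary. We show that it is not.

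We call $(M_i,g_i,p_i,\psi_i)$ an \emph{almost parallel sequence} if the $(M_i,g_i)$ are complete connected spin $n$-manifolds with $\Ric\ge-K$ and $\vol B(p_i,1)\ge v$, the $\psi_i$ are harmonic spinors on balls $B(p_i,R_i)$ with $R_i\to\infty$, and
\[
 \lim_{i\to\infty}\int_{B(p_i,R)}\Big(|\nabla\psi_i|^2+(|\psi_i|-1)^2\Big)dV=0
 \qquad\text{for every }R>0 .
\]
Our first result describes the limits of such sequences.

\begin{theorem}\label{thm:reg}
Let $X$ be a pointed Gromov--Hausdorff limit of an almost parallel sequence of dimension $n\ge4$. The regular set of $X$ is open, and it is a smooth Ricci-flat spin manifold with a parallel unit spinor. The singular set has Hausdorff dimension at most $n-4$. If $n=4$, then $X$ is a hyperk\"ahler orbifold with isolated singular points.
\end{theorem}

The closest regularity results without an upper Ricci bound are those of Tian and Wang \cite{TW}, which assume an almost Einstein condition along the Ricci flow, and of Liu and Sz\'ekelyhidi \cite{LS}, which concern K\"ahler metrics.

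Theorem \ref{thm:reg} says nothing about the topology hidden at the singular points. The difficulty is that $\int|\nabla\psi_i|^2$ is multiplied by $r^{2-n}$ when a ball of radius $r$ is rescaled to unit size. One has to show that the spinor is still almost parallel at the far end of a neck of unbounded conformal length. We do this in Theorem \ref{thm:neck}. For a single manifold it has the following consequence, which is known when the metric is ALE with zero mass \cite{Na,Da}. Here no decay of the metric or of the curvature is assumed.

\begin{theorem}\label{thm:ale}
Let $\Gamma\subset\SO(n)$ be a finite group acting freely on $S^{n-1}$, $n\geq4$, such that every lift of $\Gamma$ to $\Spin(n)$ fixes a nonzero spinor. Let $M$ be a complete spin $n$-manifold with $\Ric\ge0$, one of whose asymptotic cones is $\R^n/\Gamma$. Then $M$ has a nonzero parallel spinor, and hence is Ricci-flat. If $n=4$ and $\Gamma=\{\pm1\}$, then $M$ is an Eguchi--Hanson space.
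\end{theorem}

The condition on $\Gamma$ holds for $\{\pm1\}$ when $4$ divides $n$, and for subgroups of $\SU(n/2)$ with no subgroup of index two. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $v,K>0$ there is $\eps>0$ with the following property. If a closed connected spin four-manifold $(M,g)$ satisfies \eqref{eq:class} and has a nonzero harmonic spinor, then $M$ is diffeomorphic to the K3 surface or to $T^4$. In particular, if $(M,g)$ satisfies \eqref{eq:class} and has nonzero signature, then $M$ is diffeomorphic to the K3 surface.
\end{theorem}

Thus neither an exotic K3 surface nor $\mathrm{K3}\,\#\,k(S^2\times S^2)$ with $k\ge1$ carries non-collapsed metrics of almost nonnegative Ricci curvature. We do not address the collapsed case.

The approach to the neck comes from the work of P.~Chen, Y.~Chen and M.~Zhu \cite{CCZ} on Dirac systems over degenerating Einstein manifolds. They compare the Dirac operator of a neck with that of $\R^n/\Gamma$ in the Bourguignon--Gauduchon trivialization, and transport estimates along the neck by a three circles theorem. Their comparison uses the curvature decay on Einstein necks. In our situation the decay of the metric is unknown, and we prove it together with that of the spinor. In harmonic coordinates the inverse metric is, up to a small error, a subharmonic matrix, and this is enough to linearize it in $L^1$. The Dirac equation shows that the linearized metric has nonnegative mass at every radius, as in \cite{Wi}. The sharp isoperimetric inequality \cite{Br,BK} gives the opposite sign, in the spirit of Huisken's isoperimetric mass \cite{Hu}.

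The paper is organized as follows. Section \ref{sec:pre} collects facts on spinors and limit spaces. In Section \ref{sec:reg} we carry out the linearization and prove Theorem \ref{thm:reg}. Section \ref{sec:neck} contains the neck analysis and the proof of Theorem \ref{thm:ale}. In Section \ref{sec:top} we construct the bubble-neck decomposition and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

We pass to subsequences without changing notation. We write $B_r$ for the Euclidean ball about the origin and $\omega_n=|B_1|$. Matrices carry the Hilbert--Schmidt norm.

\subsection{The Bourguignon--Gauduchon trivialization}
Let $g$ be a metric on a simply connected domain in $\R^n$. Put
\[
 G=\big(\langle\nabla x^j,\nabla x^l\rangle\big)=(g^{jl}),\qquad h=G-I,\qquad
 e_a=\sum_j(G^{1/2})^{aj}\partial_j .
\]
A lift of the orthonormal frame $(e_a)$ identifies spinors with functions taking values in the spinor module \cite{BG}. We write $\partial$, $\dv$, $\Delta_0$ and $D_0$ for the Euclidean operators. At points where $|h|\le\frac12$,
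\begin{align}
 \nabla_{e_a}\psi&=e_a(\psi)+A_a(h)[\partial h]\,\psi,\label{eq:conn}\\
 D\psi&=D_0\psi+\tfrac14(\dv h-\partial\tr h)\cdot\psi
        +O\big(|h||\partial\psi|+|h||\partial h||\psi|\big),\label{eq:dirac}
\end{align}
where $A_a(h)[\partial h]$ is smooth in $h$ and linear in $\partial h$. This follows from \cite[Proposition 3.2]{AGHM}. Indeed, the term of order zero in $D$ is the sum of the vector $\frac12\sum_a(\dv_ge_a)e_a$ and a three-form. To first order $\dv_ge_a=\frac12(\dv h-\partial\tr h)_a$, and the three-form vanishes to first order because $G^{1/2}$ is symmetric.

Our metrics will satisfy $G\le C$, but $G$ will have no uniform positive lower bound. Since $dx=\sqrt{\det G}\,dV$, the upper bound alone gives
\begin{equation}\label{eq:meas}
 |\partial f|\,dx\le C|\nabla f|\,dV,\qquad
 dx=\big(1+\tfrac12\tr h+O(|h|^2)\big)dV .
\end{equation}

\subsection{Non-collapsed limit spaces}
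Let $(M_i,g_i,p_i)\to(X,p)$, where the $M_i$ are complete $n$-manifolds with $\Ric\ge-K$ and $\vol B(p_i,1)\ge v$. We call $X$ a \emph{nonnegative limit} if $\Ric_{g_i}\ge-o(1)$. The \emph{density} at $z\in X$ is $\lim_{r\to0}\vol B(z,r)/(\omega_nr^n)$, and $z$ is \emph{regular} if its tangent cones are $\R^n$. We use the following results.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} \cite{Co,CC1,CC2} Volumes of balls converge. A small ball is Gromov--Hausdorff close to a Euclidean ball if and only if its volume is almost Euclidean. In that case the corresponding smaller balls in $M_i$ have harmonic maps to $\R^n$ for which $\fint|G-I|$ is small. Tangent cones are metric cones. A nonnegative limit for which $r^{-n}\vol B(p,r)$ is constant is a metric cone with vertex $p$. No singular tangent cone splits off $\R^{n-1}$. The set of points at which no tangent cone splits off $\R^{k+1}$ has dimension at most $k$.

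\item\label{F2} \cite{SC,CC1} Sobolev, Poincar\'e and mean value inequalities hold on balls with uniform constants. There are cut-off functions with uniformly bounded gradient and Laplacian.

\item\label{F3} \cite{AH} Locally bounded functions with Laplacians tending uniformly to zero subconverge locally uniformly to a harmonic function. If $u_i\to u$ and $w_i\to w$ are harmonic, then their gradients are locally bounded, and $\langle\nabla u_i,\nabla w_i\rangle\to\langle\nabla u,\nabla w\rangle$ strongly in $L^q_{\rm loc}$ for $q<\infty$. Locally, every harmonic function on $X$ is such a limit.

\item\label{F4} Let $X$ be a nonnegative limit with $\lim_{r\to\infty}\vol B(p,r)/(\omega_nr^n)=\theta>0$. Given $R,\eta>0$, for large $i$ every set $E\subset B(p_i,R)$ of finite perimeter satisfies
\[
 \Per(E)\ge n(\omega_n\theta)^{1/n}\vol(E)^{\frac{n-1}n}-\eta .
\]
Indeed, the inequality holds on $X$ with $\eta=0$ \cite{BK,APPS}, and sets of bounded perimeter subconverge in $L^1$ with lower semicontinuous perimeter \cite{ABS}.
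\end{enumerate}

From now on $\Gamma\subset\SO(n)$ denotes a finite group acting freely on $S^{n-1}$. Let $d_\Gamma(z,r)$ be the pointed Gromov--Hausdorff distance between the ball $B(z,r)$, rescaled to radius one, and $B_1/\Gamma$. It is continuous in $r$.

\begin{lemma}\label{lem:gap}
There is $\eps_\Gamma>0$ with the following property. If a nonnegative limit is a cone with vertex $o$, of density at least $1/|\Gamma|$ at $o$, and $d_\Gamma(o,1)\le\eps_\Gamma$, then it is $\R^n/\Gamma$. Consequently, if one tangent cone at a point, or one asymptotic cone of a nonnegative limit, is $\R^n/\Gamma$, then all of them are.
\end{lemma}

\begin{proof}
Suppose that cones $C(Z_k)$ with density at least $1/|\Gamma|$ converge to $\R^n/\Gamma$. The $Z_k$ are non-collapsed $\RCD(n-2,n-1)$ spaces \cite{Ke}, and they are homeomorphic to $S^{n-1}/\Gamma$ for large $k$ \cite{KM}. The universal cover of $Z_k$ is again an $\RCD(n-2,n-1)$ space \cite{MW}. Its volume is at least that of the round sphere, so it is the round sphere \cite{DG}. There are finitely many spherical space forms of dimension $n-1$ with a given fundamental group. Hence $Z_k=S^{n-1}/\Gamma$ for large $k$.

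For the last assertion, all the cones in question have density $1/|\Gamma|$. Thus $d_\Gamma(z,r)$ cannot equal $\eps_\Gamma$ along a sequence $r\to0$, respectively $r\to\infty$. By continuity it eventually stays below $\eps_\Gamma$.
\end{proof}

\subsection{Three circles inequality and smooth approximations}
We use the following inequality for functions and for spinors. For spinors it is the counterpart on a ball of the three circles lemma in \cite{CCZ}. Its use for functions under a lower Ricci bound goes back to \cite{Di}.

\begin{lemma}\label{lem:three}
Let $u\ne0$ be a vector-valued harmonic function on $B_1$, and put $I(r)=\fint_{B_r}|u|^2$. If $a>1$ is not a power of $4$, then $I(1)\le aI(\frac12)$ implies $I(\frac12)<aI(\frac14)$.
\end{lemma}

\begin{proof}
We have $I(r)=\sum_{m\ge0}c_mr^{2m}$ with $c_m\ge0$. Hence $I(\frac12)^2\le I(1)I(\frac14)$. Equality holds only if the sum has a single term, and then $I(1)/I(\frac12)$ is a power of $4$.
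\end{proof}

The next two lemmas are versions of the transformation and Reifenberg theorems of \cite{CC2,CN,CJN}. We include short proofs of the forms we need. A \emph{blow-up} of $f$ at a regular point $z$ is a limit on $\R^n$ of $(f-f(z))/r$ along some sequence $r\to0$.

\begin{lemma}\label{lem:nondeg}
Let $U\subset X$ be an open set of regular points. Let $f_i$ be smooth functions on open subsets of $M_i$ which converge locally uniformly to $f$ on $U$, with locally uniformly bounded gradients and Laplacians.
\begin{enumerate}[label=(\alph*)]
\item If $f$ has a nonzero linear blow-up at $z\in U$, and $z_i\to z$, then $df_i(z_i)\ne0$ for large $i$.
\item Suppose that the functions are $\R^n$-valued, that $f$ is injective, and that $f$ has an invertible linear blow-up at each point. Then the $f_i$ restrict to diffeomorphisms between open sets which exhaust $U$ and $f(U)$ as $i\to\infty$.
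\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J(r)$ be the variance of $f_i$ on $B(z_i,r)$. By \ref{F2}, \ref{F3} and Lemma \ref{lem:three}, a compactness argument gives $\eta(n)>0$ such that the conditions
\[
 r^2\sup_{B(z_i,r)}|\Delta f_i|\le\eta J(r)^{1/2},\qquad 0<J(r)\le8J(r/2)
\]
imply $J(r/2)\le8J(r/4)$, provided that $Kr^2\le\eta$ and $B(z_i,r)$ is $\eta r$-close to a Euclidean ball. The two conditions then hold at $r/2$ as well.

By hypothesis, they hold at some small fixed $r$ for all large $i$. By \ref{F1} and volume comparison we may assume that all smaller balls about $z_i$ are almost Euclidean. Iteration gives $J(2^{-m}r)\ge8^{-m}J(r)$ for every $m$. At a critical point of the smooth function $f_i$ we would have $J(s)=O(s^4)$ as $s\to0$.

(b) Fix $z\in U$ and a small closed ball $\bar B(z,r)\subset U$. Choose $c>0$ with $|f-f(z)|>2c$ on its boundary. Applying (a) to linear combinations of components, we see that $f_i$ is a local diffeomorphism on $\bar B(z_i,r)$ for large $i$. The component of $z_i$ in $f_i^{-1}(B(f(z),c))$ is mapped properly, hence as a covering, hence diffeomorphically, onto $B(f(z),c)$. This component contains a ball of fixed radius. Since $f$ is injective, (b) follows.
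\end{proof}

\begin{lemma}\label{lem:embed}
Let $U\subset X$ be an open set which is a smooth Riemannian manifold. There are diffeomorphisms $F_i$ from open subsets of $M_i$ onto open sets exhausting $U$, converging to the identity, with the following properties for $f\in C^\infty(U)$.
\begin{enumerate}[label=(\alph*)]
\item Locally, $f\circ F_i$ has uniformly bounded gradient and Laplacian, and $\Delta(f\circ F_i)-(\Delta f)\circ F_i\to0$ in $L^1$.
\item Let $f_i\to f$ be as in Lemma \ref{lem:nondeg}, and let $\Sigma=\{f=c\}$ be a compact regular level set. For large $i$, the part of $\{f_i=c\}$ near $\Sigma$ is isotopic to $F_i^{-1}(\Sigma)$ within a small neighbourhood.
\end{enumerate}
\end{lemma}

\begin{proof}
Write an embedding $\Phi:U\to\R^N$ as a locally finite sum $\sum\varphi_\alpha\circ x_\alpha$, with harmonic charts $x_\alpha$ and compactly supported smooth maps $\varphi_\alpha$. Approximate $x_\alpha$ by harmonic maps $x_{\alpha,i}$ on $M_i$. Let $F_i$ be $\sum\varphi_\alpha\circ x_{\alpha,i}$ followed by the projection of a tubular neighbourhood onto $\Phi(U)\cong U$. The chain rule and \ref{F3} give (a). Lemma \ref{lem:nondeg}(b), applied in charts, shows that $F_i$ is a diffeomorphism on exhausting sets. By Lemma \ref{lem:nondeg}(a), the functions $(1-t)f_i+tf\circ F_i$, $0\le t\le1$, have no critical points near $\Sigma$. This gives (b).
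\end{proof}

\section{Regularity of the limit space}\label{sec:reg}

We first linearize the metric and the Dirac equation on almost Euclidean regions. We then deduce an $\eps$-regularity theorem.

\subsection{Linearization in harmonic coordinates}
Let $\Omega\subset\R^n$ be a simply connected domain, and let $g_k$ be smooth metrics on open sets exhausting $\Omega$. We speak of \emph{almost flat charts of size $\delta_k$}, where $0<\delta_k\to0$, if the following holds for each compact $Q\subset\Omega$. The coordinates are harmonic, the Sobolev inequality holds uniformly for functions supported in $Q$, and on $Q$
\[
 G_k\le C_Q,\qquad \Ric_{g_k}\ge-o(\delta_k),\qquad \int_Q|h_k|\,dV=O(\delta_k).
\]
By \ref{F2}, \ref{F3} and Lemma \ref{lem:nondeg}, harmonic maps which converge to an isometry onto $\Omega$, on manifolds with $\Ric\ge-o(1)$, define almost flat charts of some size. In this subsection we often omit the index $k$, and all estimates are on compact subsets of $\Omega$.

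\begin{lemma}\label{lem:metric}
For almost flat charts of size $\delta$,
\begin{equation}\label{eq:quad}
 \int|\nabla h|^2dV=O(\delta),\qquad \int|h|^2dV=o(\delta).
\end{equation}
After passing to a subsequence, $h/\delta\to H$ in $L^1_{\rm loc}(dx)$. The distribution $\Delta_0H$ is a positive semidefinite matrix of measures, and
\begin{equation}\label{eq:gauge}
 \dv H=\tfrac12\partial\tr H .
\end{equation}
\end{lemma}

By \eqref{eq:meas} and \eqref{eq:quad}, the integrals of $h/\delta$ with respect to $dV$ and $dx$ have the same limits.

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$ the function $\Delta\varphi=G^{jl}\partial_j\partial_l\varphi$ is uniformly bounded. Let $\ell$ be a linear function of norm one, and put $w=|\nabla\ell|^2-1$. The entries of $h$ are linear combinations of finitely many such $w$. Bochner's formula gives
\begin{equation}\label{eq:bochner}
 \Delta w\ge2|\nabla^2\ell|^2-o(\delta).
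\end{equation}
Since $\int\varphi\Delta w\,dV=\int w\Delta\varphi\,dV=O(\delta)$, both $\int|\nabla^2\ell|^2dV$ and $\int|\Delta w|\,dV$ are $O(\delta)$. This proves the first estimate in \eqref{eq:quad}.

Thus $u=w/\delta$ and $\Delta u$ are bounded in $L^1(dV)$. We truncate as in \cite{BoG}. Let $T_t(s)=\max(-t,\min(s,t))$, and let $S_t$ be the primitive of $T_t$ vanishing at zero. Then
\[
 \int\varphi|\nabla T_t(u)|^2dV=\int S_t(u)\Delta\varphi\,dV-\int\varphi\,T_t(u)\Delta u\,dV\le Ct .
\]
Also $\int T_t(u)^2dV\le Ct$. The Sobolev inequality gives $\vol\{|u|>t\}\le Ct^{-n/(n-2)}$, so $u$ is bounded in $L^q(dV)$ for $q=n/(n-1)$. As $h$ is bounded, $\int|h|^2dV\le C\delta^q$, which is the second estimate.

By \eqref{eq:meas}, $T_t(u)$ is bounded in the Euclidean space $W^{1,1}$ for each $t$. Together with the $L^q$ bound, this makes $u$ precompact in $L^1(dx)$. Dividing \eqref{eq:bochner} by $\delta$ and passing to the limit gives $\Delta_0H\ge0$. Finally,
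\[
 \int G^{jl}\partial_l\varphi\,dV=0=\int\partial_j\varphi\,dx .
\]
Subtracting these identities and using \eqref{eq:meas} and \eqref{eq:quad} gives \eqref{eq:gauge}.
\end{proof}

Note that $\int|\nabla h|^2$ may be as large as $\int|h|$. We therefore linearize only first order equations.

\begin{lemma}\label{lem:spinor}
In the situation of Lemma \ref{lem:metric}, let $\psi_k$ be locally uniformly bounded harmonic spinors.
\begin{enumerate}[label=(\alph*)]
\item A subsequence of $\psi_k$ converges in $L^2_{\rm loc}$ to a solution of $D_0\psi=0$.
\item Suppose that $|\psi_k|\to1$ locally in measure, and that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ is a ball, and $\int_Q|\nabla\psi_k|^2dV=o(\delta_k)$ for all compact $Q$;
\item $\Omega=\R^n\setminus\{0\}$, and $\limsup\delta_k^{-1}\int_Q|\nabla\psi_k|^2dV\le Cs^{n-2}$ for all $s\ge1$ and all compact $Q\subset B_s\setminus\{0\}$.
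\end{enumerate}
Then for every smooth $\varphi$ whose gradient has compact support in $\Omega$,
\begin{equation}\label{eq:mass}
 \int\tr H\,\Delta_0\varphi\,dx=\lim_{k\to\infty}\frac4{\delta_k}\int|\psi_k|^2\Delta\varphi\,dV .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ of $|h|$ which is $1$ for $|h|\le\frac14$ and $0$ for $|h|\ge\frac12$. Put
\begin{equation}\label{eq:trunc}
 \hat h=\chi h,\qquad f=\chi\psi,\qquad Z=\{|h|>\tfrac14\}.
\end{equation}
By \eqref{eq:quad}, $Z$ has measure $o(\delta)$ for both $dV$ and $dx$. The metric is uniformly Euclidean on the support of $\chi$. Hence, with Euclidean norms,
\begin{equation}\label{eq:sizes}
 \|\hat h\|_{L^2}=o(\sqrt\delta),\quad \|\partial\hat h\|_{L^2}=O(\sqrt\delta),\quad
 \|\partial f\|_{L^2}^2\le C\int|\nabla\psi|^2dV+O(\delta).
\end{equation}

(a) By \eqref{eq:lich}, $\int|\nabla\psi|^2dV$ is bounded, so $f$ is bounded in $W^{1,2}$. Using \eqref{eq:dirac} off $Z$ and the Cauchy--Schwarz inequality on $Z$, we get $D_0f\to0$ in $L^1$.

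(b) Now $\|\partial f\|_{L^2}=O(\sqrt\delta)$, and the same reasoning gives
\begin{equation}\label{eq:lin}
 \big\|D_0f+\tfrac14Y\cdot f\big\|_{L^1}=o(\delta),\qquad Y=\dv\hat h-\partial\tr\hat h .
\end{equation}
Let $f^0$ be the mean of $f$ on a fixed ball, so that $|f^0|\to1$. Along a subsequence, $(f-f^0)/\sqrt\delta$ converges to some $\xi$, weakly in $W^{1,2}$ and strongly in $L^2$. By \eqref{eq:sizes}, $\partial\hat h/\sqrt\delta$ tends weakly to zero in $L^2$. So \eqref{eq:lin} gives $D_0\xi=0$, and \eqref{eq:conn} shows that $\partial\xi$ is the weak limit of $1_{\Omega\setminus Z}\nabla\psi/\sqrt\delta$.

In case (i), $\partial\xi=0$. In case (ii), $\int_{B_s\setminus\{0\}}|\partial\xi|^2\le Cs^{n-2}$ for $s\ge1$. Then $\xi$ extends harmonically across the origin, and $\partial\xi=0$ by the mean value inequality. In both cases $\xi=0$, that is,
\[
 \|f-f^0\|_{L^2}=o(\sqrt\delta).
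\]
We may therefore replace $Y\cdot f$ by $Y\cdot f^0$ in \eqref{eq:lin}. Pair the result with $\partial\varphi\cdot f^0$, and use
\[
 D_0(\partial\varphi\cdot f^0)=-(\Delta_0\varphi)f^0,\qquad
 2\operatorname{Re}\langle f-f^0,f^0\rangle=|f|^2-|f^0|^2-|f-f^0|^2 .
\]
We obtain
\[
 \int\big(|f|^2-|f^0|^2\big)\Delta_0\varphi\,dx
 =\tfrac12|f^0|^2\int\langle Y,\partial\varphi\rangle\,dx+o(\delta)
 =\frac\delta4\int\tr H\,\Delta_0\varphi\,dx+o(\delta),
\]
because $Y/\delta\to-\frac12\partial\tr H$ in distributions by \eqref{eq:gauge}. Replacing the left side by $\int(|\psi|^2-|f^0|^2)\Delta\varphi\,dV$ causes an error of at most $C\int|f-f^0||\hat h|\,dx+C\vol(Z)=o(\delta)$. Since $\int\Delta\varphi\,dV=0$, this proves \eqref{eq:mass}.
\end{proof}

\subsection{The $\eps$-regularity theorem}

\begin{proposition}\label{prop:eps}
There is $\eta_0(n)>0$ with the following property. Let $X$ be the limit of an almost parallel sequence. Then every point of density at least $1-\eta_0$ has a neighbourhood which is a smooth Ricci-flat manifold. The regular set of $X$ is spin and has a parallel unit spinor.
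\end{proposition}

\begin{proof}
After scaling we may take $K=1$.

\emph{Step 1: decay.} Let $x:B(z,2r)\to\R^n$ be a limit of harmonic maps $x_i$, with Gram matrix $G$. When $S=S(z,r)=\fint_{B(z,r)}G$ is invertible, put
\[
 e(z,r)=\fint_{B(z,r)}\big|S^{-1/2}GS^{-1/2}-I\big| .
\]
We claim that there are $\vartheta\in(0,\frac14)$ and $\eta>0$, depending only on $n$, such that
\begin{equation}\label{eq:decay}
 e(z,\vartheta r)\le\tfrac12\big(e(z,r)+r\big)
\end{equation}
whenever $e(z,r)+r\le\eta$ and $B(z,r)$ is $\eta r$-close to a Euclidean ball.

Fix $\vartheta$ and suppose that there are counterexamples with $\eta\to0$. Put $\delta_k=e(z_k,r_k)+r_k$ and rescale $B(z_k,r_k)$ to unit radius. Replace the limit space by a member of its sequence which is so far out that both values of $e$ change by $o(\delta_k)$, and
\[
 \int\big(|\nabla\psi|^2+(|\psi|-1)^2\big)dV\le\delta_k^3
\]
on the rescaled ball. The normalized harmonic maps converge to a harmonic map on $B_1$ with Gram matrix $I$, that is, to an isometry. Since $\Ric\ge-r_k^2$, they define almost flat charts of size $\delta_k$.

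After an integration by parts, the integral on the right of \eqref{eq:mass} is $O(\delta_k^{3/2})$. Hence $\tr H$ is harmonic. As $\Delta_0H\ge0$, the whole matrix $H$ is harmonic. Since $\fint_{B_1}|H|\le1$,
\[
 \lim_k\frac{e(z_k,\vartheta r_k)}{\delta_k}=\fint_{B_\vartheta}|H-H(0)|\le C(n)\vartheta .
\]
This is a contradiction if $\vartheta$ is small.

\emph{Step 2: a continuous metric.} Let $z_0$ have density at least $1-\eta_0$. By \ref{F1} there are a small $r_0$ and harmonic maps $x_i\to x$ on $B(z_0,4r_0)$ for which $\fint|G-I|$ is as small as we wish, if $\eta_0$ is small. Moreover all balls $B(z,r)$ with $z\in B(z_0,r_0)$ and $r\le r_0$ are almost Euclidean. Iteration of \eqref{eq:decay} gives
\[
 e(z,\vartheta^mr_0)\le2^{-m}\big(e(z,r_0)+2r_0\big).
\]
The matrices $S(z,\vartheta^mr_0)$ therefore converge geometrically, uniformly in $z$. So $G$ is H\"older continuous near $z_0$, and we may assume $|G-I|\le\frac1{10}$.

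Rescale $G(z)^{-1/2}x$ about points tending to $z$, at scales tending to zero. Any limit consists of $n$ harmonic functions with orthonormal gradients on a nonnegative limit space. By the splitting theorem \cite{CC1} it is an isometry onto $\R^n$. Hence
\[
 \big|G(z)^{-1/2}(x(z')-x(z''))\big|\big/d(z',z'')\to1\qquad\text{as }z',z''\to z .
\]
Thus $x$ is injective near $z_0$, and lengths of curves are given by the metric $g=G^{-1}$. By Lemma \ref{lem:nondeg}(b), we may use $x_i$ and $x$ to regard $g_i$ and $g$ as metrics on a fixed Euclidean ball. We choose the $x_i$ positively oriented.

\emph{Step 3: smoothness.} On that ball $G_i\to G$ in measure, and $\int|\nabla h_i|^2dV$ is bounded by Bochner's formula. Define $\hat h_i$, $f_i$ and $Z_i$ by \eqref{eq:trunc}. Then $\vol(Z_i)\to0$, while $\hat h_i\rightharpoonup G-I$ and $f_i\rightharpoonup f$ in $W^{1,2}$. Passing to the limit in \eqref{eq:conn}, we find $|f|=1$ and $\nabla^gf=0$. Also $g\in C^0\cap W^{1,2}$, and the coordinates are weakly harmonic for $g$.

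For a smooth metric and a smooth spinor one has $\sum_ae_a\cdot R(V,e_a)\psi=-\frac12\Ric(V)\cdot\psi$. Pairing with $W\cdot\psi$, for $W$ of compact support, and integrating by parts once gives
\[
 \Big|\int\Ric(V,W)|\psi|^2dV\Big|\le C\int|\nabla\psi|\,|\nabla(V\otimes W\otimes\psi)|\,dV .
\]
Apply this to mollifications $g^t$, $f^t$ of $g$, $f$. Since $\nabla^{g^t}f^t\to0$ in $L^2$, we get $\int\Ric(g^t)_{jl}\,\varphi\,|f^t|^2dx\to0$ for all test functions $\varphi$. The Ricci tensor is a sum of first derivatives and products of Christoffel symbols, and these symbols converge in $L^2$. Moreover $|f^t|^2\to1$ boundedly and in $W^{1,2}$. Hence $\Ric(g)=0$ in distributions.

In harmonic coordinates this equation reads $\partial_a(g^{ab}\partial_bg_{jl})=Q_{jl}(g,\partial g)$, with $Q$ quadratic in $\partial g$. H\"older continuous $W^{1,2}$ solutions of such a system are smooth \cite{LU}. So $g$ and $f$ are smooth.

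\emph{Step 4: patching.} For two charts $x_i$, $x_i'$, the matrix relating the two frames is
\[
 (G_i')^{-1/2}\big(\langle\nabla x_i'^a,\nabla x_i^b\rangle\big)G_i^{-1/2}\in\SO(n).
\]
By \ref{F3} it converges in measure to the corresponding matrix for $x$, $x'$. So at each point of the overlap, one of the two lifts of the latter matrix to $\Spin(n)$ takes $f$ to $f'$. This lift is unique because $f\ne0$. These lifts form a smooth cocycle, and define a spin structure with a global parallel spinor.
\end{proof}

\begin{remark}\label{rem:or}
The orientation of the regular set is induced by those of the $M_i$. The maps $F_i$ of Lemma \ref{lem:embed} preserve it, since $x\circ F_i$ and $x_i$ are joined by a segment of local diffeomorphisms. If all the $\psi_i$ have the same chirality, then the parallel spinor has this chirality too.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The first assertion is Proposition \ref{prop:eps}. By a diagonal argument, iterated tangent cones of $X$ are also limits of almost parallel sequences.

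Suppose that such a cone is $\R^{n-2}\times C(S^1)$ with cone angle $\alpha<2\pi$. The holonomy around the axis acts on spinors with eigenvalues among $\pm e^{\pm i\alpha/2}$, none of which is $1$. This is impossible. A cone $\R^{n-3}\times C(Y)$ is therefore regular off its axis. So $Y$ is a closed oriented surface of curvature one, and the cone is $\R^n$. The dimension bound now follows from \ref{F1}.

Let $n=4$ and let $z$ be singular. A tangent cone at $z$ is regular off its vertex, so its link is an Einstein three-manifold. Thus it is $\R^4/\Gamma$, and $\Gamma$ is conjugate in $\mathrm O(4)$ to a subgroup of $\SU(2)$ because of the parallel spinor. It is the only tangent cone at $z$, by Lemma \ref{lem:gap}. By Proposition \ref{prop:eps}, $z$ is an isolated singular point, and by \cite{An} the rescaled annuli about $z$ converge smoothly. The Chern--Gauss--Bonnet formula on the region between two almost round spheres about $z$ shows that the curvature is square integrable near $z$. By the removable singularity theorem of \cite{BKN}, $z$ is an orbifold point. The parallel complex structures defined by the spinor extend across it.
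\end{proof}

\section{Analysis on degenerating neck regions}\label{sec:neck}

Let $\Gamma\ne\{1\}$. In this section $(M_i,g_i,p_i)\to(X,p)$ is a sequence of complete spin $n$-manifolds, $d$ is the distance from $p_i$, and $\rho_i\to\infty$. We assume that
\[
 \Ric_{g_i}\ge-\rho_i^{-2},\qquad \vol B(p_i,\rho_i)\ge v\rho_i^n,\qquad B(p_i,3\rho_i)\ne M_i .
\]
A \emph{neck scale} is a sequence $r_i\to\infty$ with $r_i/\rho_i\to0$, possibly defined only along a subsequence. We say that the sequence has a \emph{$\Gamma$-neck} if
\[
 (M_i,r_i^{-2}g_i,p_i)\to(\R^n/\Gamma,0)\qquad\text{for every neck scale }r_i .
\]
In that case \ref{F4} applies to $X$ with $\theta=1/|\Gamma|$.

\begin{theorem}\label{thm:neck}
Suppose that the sequence has a $\Gamma$-neck. Let $\sigma_i$ be a neck scale consisting of powers of two. Let $\psi_i\neq0$ be harmonic spinors on $B(p_i,\sigma_i)$ such that $I_i(r)=\fint_{B(p_i,r)}|\psi_i|^2$ satisfies
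\begin{equation}\label{eq:start}
 I_i(\sigma_i)\le2^{1/4}I_i(\sigma_i/2).
\end{equation}
Then, after multiplying the $\psi_i$ by constants and passing to a subsequence, $(M_i,g_i,p_i,\psi_i)$ is an almost parallel sequence.
\end{theorem}

\subsection{Coordinates on the neck}
Let $\mathcal G_i$ be the Dirichlet Green function of $B(p_i,\rho_i)$ with pole $p_i$. By \ref{F2} and volume comparison,
\begin{equation}\label{eq:green}
 C^{-1}d^{2-n}\le\mathcal G_i\le Cd^{2-n}\qquad\text{on }B(p_i,\rho_i/2).
\end{equation}

\begin{lemma}\label{lem:product}
There is $R_0$ such that, for large $i$, the set $\{R_0\le d\le\rho_i/R_0\}$ lies in a region $N_i$ between two level sets of $\mathcal G_i$ which contains no critical point. The region $N_i$ is diffeomorphic to $(S^{n-1}/\Gamma)\times[0,1]$. At each neck scale its universal cover $\tilde N_i$ converges to $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
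At a neck scale, $r_i^{n-2}\mathcal G_i$ subconverges to a harmonic function on $(\R^n\setminus\{0\})/\Gamma$. By \eqref{eq:green} this function is $c|x|^{2-n}$ with $c>0$. By Lemma \ref{lem:nondeg}(a) there are no critical points at any neck scale, and the first assertion follows. By Lemma \ref{lem:embed}(b), at each neck scale $F_i^{-1}(S^{n-1}/\Gamma)$ is isotopic in $N_i$ to a level set of $\mathcal G_i$. This identifies $N_i$, and shows that $F_i$ lifts to a diffeomorphism $\tilde F_i$ from a part of $\tilde N_i$ onto a large Euclidean annulus.
\end{proof}

Choose a neck scale $\tau_i$ consisting of powers of two, with $\tau_i/\sigma_i\to\infty$. Take $\tilde F_i$ at this scale, and use it to identify the deck group of $\tilde N_i$ with $\Gamma$. Let $x_i$ be the harmonic map to $\R^n$ which vanishes on the inner boundary of $\tilde N_i$ and equals $\tilde F_i$ on $\{|\tilde F_i|=2\}$. It is $\Gamma$-equivariant. Put
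\[
 A(r)=\{r<d<4r\}\subset\tilde N_i,\qquad
 S_r=\fint_{A(r)}\big(\langle\nabla x_i^a,\nabla x_i^b\rangle\big),\qquad y_r=S_r^{-1/2}x_i .
\]
The matrix $S_r$ is positive definite by unique continuation, and it commutes with $\Gamma$. Hence $|y_r|$ descends to $M_i$. Extended by zero over the region enclosed by $N_i$, it is subharmonic.

\begin{lemma}\label{lem:coord}
Let $r_i\le\sigma_i$ be a neck scale consisting of powers of two. On $(\tilde N_i,r_i^{-2}g_i)$, the maps $y_{r_i}/r_i$ subconverge to an isometry of $\R^n\setminus\{0\}$. In particular they define almost flat charts.
\end{lemma}

\begin{proof}
We first work at the scale $\tau_i$. Let $\zeta$ be a radial cut-off function which is $0$ on $B_t$ and $1$ outside $B_{2t}$. The map $w=x_i-\zeta(\tilde F_i)\tilde F_i$ is bounded by $4$ and vanishes on the boundary. By Lemma \ref{lem:embed}(a),
\[
 \limsup_i\int|\nabla w|^2\le4\int_{B_2}|\Delta_0(\zeta x)|\,dx\le Ct^{n-1}.
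\]
Apply the Poincar\'e inequality to $|w|$ and let $t\to0$. It follows that $x_i$ converges in $L^2$ to the identity of $B_2$.

For a nonzero linear combination $u$ of the components of $x_i$, put $J(r)=r^{-n}\int_{\tilde N_i\cap\{d<r\}}u^2$. We have shown that $J(\tau_i)\le8J(\tau_i/2)$ for all such $u$, when $i$ is large. We claim that there is $r_0$ such that, for large $i$ and $r_0\le r\le\tau_i$,
\[
 J(r)\le8J(r/2)\quad\Longrightarrow\quad J(r/2)\le8J(r/4).
\]
Otherwise this fails along a neck scale. Normalize $J(r)=1$ there. The function $\sum_{\gamma\in\Gamma}(u\circ\gamma)^2$, extended by zero, is subharmonic on $B(p_i,r)$. Hence $u$ is uniformly bounded on smaller concentric regions. Its limit is harmonic on $B_1\setminus\{0\}$ and bounded near the origin, and it contradicts Lemma \ref{lem:three}.

Thus $J(r)\le8J(r/2)$ for all powers of two in $[r_0,\tau_i]$. At the scale $r_i$, take a basis of the space of such $u$ which is orthonormal for $J(r_i)$. Its members subconverge to harmonic functions on $\R^n$ of growth $O(|x|^{3/2})$, which are therefore affine. Their averages over the deck group vanish, since $\Gamma$ fixes no nonzero vector. So they are linear, and they are orthonormal in $L^2(B_1)$. The lemma now follows from \ref{F3}.
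\end{proof}

\subsection{Three circles argument for the spinor}

\begin{lemma}\label{lem:slow}
There is a power of two $r_0$ such that, for large $i$,
\begin{equation}\label{eq:slow}
 I_i(r)\le2^{1/4}I_i(r/2)\qquad\text{for all powers of two }r\in[r_0,\sigma_i].
\end{equation}
If $r_i\to\infty$ are powers of two with $r_i/\sigma_i\to0$, then $(M_i,r_i^{-2}g_i,p_i,I_i(r_i)^{-1/2}\psi_i)$ is an almost parallel sequence.
\end{lemma}

\begin{proof}
Let $r_i\le\sigma_i$ be a neck scale consisting of powers of two, and normalize $I_i(r_i)=1$. By \eqref{eq:lich} and the mean value inequality, $\psi_i$ is uniformly bounded on $B(p_i,sr_i)$ for each $s<1$. By Lemmas \ref{lem:coord} and \ref{lem:spinor}(a), its lift subconverges to a harmonic spinor on $B_1\setminus\{0\}$, which extends across the origin. As in the previous proof, Lemma \ref{lem:three} with $a=2^{1/4}$ shows that the inequality in \eqref{eq:slow} passes from $r$ to $r/2$ when $r$ and $i$ are large. With \eqref{eq:start}, this proves \eqref{eq:slow}.

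If $r_i/\sigma_i\to0$, the limit is defined on $\R^n$ and has growth $O(|x|^{1/8})$. So it is constant, and $|\psi_i|\to1$ in $L^2_{\rm loc}$. Integrating \eqref{eq:lich} against a cut-off function from \ref{F2} shows that $\nabla\psi_i\to0$ in $L^2_{\rm loc}$.
\end{proof}

This shows that the scale invariant energy $r^{2-n}\int_{B(p_i,r)}|\nabla\psi_i|^2/I_i(r)$ is small on the neck. To control the bubble, we need it to decay faster than $r^{2-n}$.

\subsection{Decay on the neck}
Let $G_r$ be the Gram matrix of $y_r$. We measure the metric, the spinor and the enclosed volume together, by
\begin{multline*}
 E_i(r)=\fint_{A(r)}|G_r-I|+\frac{r^{2-n}}{I_i(r)}\int_{B(p_i,r)}|\nabla\psi_i|^2\\
 +\Big|\frac{|\Gamma|}{\omega_nr^n}\vol\big(\{|y_r|<r\}\cap B(p_i,2r)\big)-1\Big| .
\end{multline*}
Pass to a subsequence such that $e_j=\lim_iE_i(2^j)$ exists in $[0,\infty]$ for all large $j$. By Lemmas \ref{lem:coord} and \ref{lem:slow} and a diagonal argument, $e_j\to0$. Fix $j_0$ such that $e_j<\infty$ for $j\ge j_0$.

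\begin{proposition}\label{prop:decay}
Let $\beta=n-\frac32$. Then $e_j\le C2^{-\beta j}$ for $j\ge j_0$.
\end{proposition}

\begin{proof}
Suppose that $2^{\beta j}e_j$ is unbounded.

\emph{Step 1: choice of scales.} Take $m_k\to\infty$ such that $2^{\beta j}e_j\le2^{\beta m_k}e_{m_k}$ for $j_0\le j\le m_k$. Let $j_k$ maximize $e_j$ over $j\ge m_k$, and put $\delta_k=e_{j_k}$. For large $k$ we have $\delta_k>0$ and
\[
 e_j\le\delta_k\max\big(1,2^{\beta(j_k-j)}\big)\qquad\text{for all }j\ge j_0 .
\]
Choose $i=i_k$ so large that
\begin{itemize}
\item $|E_i(2^j)-e_j|\le\delta_k/k$ for $j_0\le j\le2j_k$;
\item $\sigma_i\ge4^{j_k}$ and $4^{j_k}\rho_i^{-2}\le\delta_k/k$;
\item \ref{F4} holds with $R=4^{j_k}$ and $\eta=\delta_k/k$.
\end{itemize}
Rescale so that the radius $2^{j_k}$ becomes $1$, normalize $I(1)=1$, and drop the indices. Then $\Ric\ge-o(\delta)$, and for each fixed $s\in2^{\mathbb Z}$,
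\begin{equation}\label{eq:growth}
 E(1)=(1+o(1))\delta,\qquad E(s)\le\big(\max(1,s^{-\beta})+o(1)\big)\delta .
\end{equation}

\emph{Step 2: the linearized metric.} We use the chart $y=y_1$, with Gram matrix $G=I+h$. Put $P_s=\fint_{A(s)}G$, so that $P_1=I$. Up to an orthogonal matrix, $y_s=P_s^{-1/2}y$. The first term of $E(s)$ is therefore $\fint_{A(s)}|P_s^{-1/2}GP_s^{-1/2}-I|$.

Consecutive annuli overlap, so \eqref{eq:growth} gives $P_s=I+O(\delta)$ and $\int_{A(s)}|h|=O(\delta)$ for each $s$. Thus the charts have size $\delta$. Let $H$ be the limit on $\R^n\setminus\{0\}$ given by Lemma \ref{lem:metric}. Its mean oscillation on $B_{4s}\setminus B_s$ is at most $\max(1,s^{-\beta})$, and its mean on $B_4\setminus B_1$ is zero. Hence
\begin{equation}\label{eq:H}
 \fint_{B_{4s}\setminus B_s}|H|\le
 \begin{cases}Cs^{-\beta},&s\le1,\\ C(1+\log s),&s\ge1.\end{cases}
\end{equation}
In particular $H$ is integrable near the origin. Let $m(t)=\fint_{\partial B_t}\tr H$.

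\emph{Step 3: $m$ is nondecreasing.} By Lemma \ref{lem:slow} and \eqref{eq:growth}, case (ii) of Lemma \ref{lem:spinor}(b) applies. Let $\varphi$ be a smooth radial nonincreasing function of compact support which is constant near the origin. It descends to $M$ and extends by a constant over the enclosed region. By \eqref{eq:mass} and \eqref{eq:lich},
\begin{equation}\label{eq:positive}
 \int\tr H\,\Delta_0\varphi\,dx\ge\limsup\frac{8|\Gamma|}{\delta}\int_M\varphi|\nabla\psi|^2dV\ge0 .
\end{equation}
The left side is $n\omega_n\int m\,(t^{n-1}\varphi')'\,dt$. So $m$ is nondecreasing.

\emph{Step 4: $m$ is constant.} For a $\Gamma$-invariant ellipsoid $W$ centred at the origin, let $V(W)$ be $|\Gamma|$ times the volume of the region of $M$ enclosed by $y^{-1}(\partial W)/\Gamma$. Let $s\le1$ with $s<t$, and put $W_s=P_s^{1/2}B_s$. By \eqref{eq:meas} and \eqref{eq:quad},
\[
 V(B_t)-|B_t|=V(W_s)-|W_s|-\frac\delta2\int_{B_t\setminus B_s}\tr H+o(\delta).
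\]
The third term of $E(s)$ bounds $|V(W_s)-\omega_ns^n|$ by $C\delta s^{n-\beta}$ for large $k$. By \eqref{eq:H}, the same bound holds for $\big||W_s|-\omega_ns^n\big|$. Since $\beta<n$, letting $k\to\infty$ and then $s\to0$ gives
\begin{equation}\label{eq:volume}
 V(B_t)=\omega_nt^n-\frac\delta2\int_{B_t}\tr H+o(\delta),
\end{equation}
locally uniformly in $t>0$.

Let $a(t)$ be the area of $\{|y|=t\}$ in the cover, and let $\nu=y/|y|$. Since $|\nabla|y||^2=1+h(\nu,\nu)$, the coarea formula, \eqref{eq:meas} and \eqref{eq:quad} give
\[
 \int_{t_1}^{t_2}\big(a(t)-n\omega_nt^{n-1}\big)dt
 =\frac\delta2\int_{B_{t_2}\setminus B_{t_1}}\big(H(\nu,\nu)-\tr H\big)+o(\delta).
\]
By our choice of $i_k$, we have $a(t)\ge n\omega_n^{1/n}V(B_t)^{(n-1)/n}-o(\delta)$. Inserting \eqref{eq:volume}, we find that for almost every $t$
\begin{equation}\label{eq:iso}
 \int_{\partial B_t}\big(H(\nu,\nu)-\tr H\big)\ge-\frac{n-1}t\int_{B_t}\tr H .
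\end{equation}
By \eqref{eq:gauge}, the vector field $Hy-\frac12(\tr H)y$ has divergence $(1-\frac n2)\tr H$ away from the origin. As $H$ is integrable, its flux through $\partial B_s$ tends to zero along a sequence $s\to0$. Therefore
\[
 t\int_{\partial B_t}\big(H(\nu,\nu)-\tfrac12\tr H\big)=\Big(1-\frac n2\Big)\int_{B_t}\tr H .
\]
Substituting this into \eqref{eq:iso} gives $m(t)\le\fint_{B_t}\tr H$ for almost every $t$. Since $m$ is nondecreasing, it must be constant.

\emph{Step 5: conclusion.} The nonnegative measure $\Delta_0\tr H$ on $\R^n\setminus\{0\}$ vanishes on radial test functions, so it is zero. Since $\Delta_0H\ge0$, the matrix $H$ is harmonic on $\R^n\setminus\{0\}$. By \eqref{eq:H} and $\beta<n-1$, we have $H=H_0+|y|^{2-n}H_1$ with constant matrices $H_0$ and $H_1$. Now \eqref{eq:gauge} gives $H_1=\frac12(\tr H_1)I$, and so $H_1=0$. The mean of $H$ on $B_4\setminus B_1$ vanishes, so $H=0$.

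Hence the first term of $E(1)$ is $o(\delta)$. So is the second, by \eqref{eq:positive}, and so is the third, by \eqref{eq:volume}. This contradicts \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neck}]
Normalize $I_i(r_0)=1$. For a large power of two $R$, \eqref{eq:slow} and Proposition \ref{prop:decay} give
\[
 \limsup_i\int_{B(p_i,R)}|\nabla\psi_i|^2\le CR^{1/4}R^{n-2-\beta}=CR^{-1/4}.
\]
The left side is nondecreasing in $R$, so it vanishes for all $R$. The Kato and Poincar\'e inequalities then give $|\psi_i|\to1$ in $L^2_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ale}]
Since it has an $n$-dimensional asymptotic cone, $M$ has Euclidean volume growth \cite{CC2}. If $\Gamma$ is trivial, then $M=\R^n$ by volume comparison. Otherwise, by Lemma \ref{lem:gap}, the constant sequence $(M,g,p)$ has a $\Gamma$-neck with $\rho_i=4^i$. Take $\sigma_i=2^i$, and work at this scale in the charts of Lemma \ref{lem:coord}.

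The charts are equivariant, so deck transformations act on the components of spinors through a lift of $\Gamma$ to $\Spin(n)$. Let $f^0$ be a unit spinor fixed by this lift. Take $\chi$ as in \eqref{eq:trunc} and $\zeta$ as in the proof of Lemma \ref{lem:coord}. Then $\phi_i=\zeta\chi f^0$ descends to a spinor on $B(p,2)$. By \eqref{eq:conn} and \eqref{eq:quad}, $\limsup\int|\nabla\phi_i|^2\le Ct^{n-2}$. Letting $t\to0$ slowly, we get $D\phi_i\to0$ and $|\phi_i|\to1$ in $L^2$.

For spinors $\xi$ with compact support in $B(p,2)$, the Lichnerowicz and Poincar\'e inequalities give $\|\xi\|_{L^2}\le C\|D\xi\|_{L^2}$. By duality there are $\phi_i'$ with $D\phi_i'=D\phi_i$ and $\|\phi_i'\|_{L^2}\le C\|D\phi_i\|_{L^2}$. The harmonic spinors $\psi_i=\phi_i-\phi_i'$ satisfy \eqref{eq:start} for large $i$. By Theorem \ref{thm:neck}, suitable multiples of them subconverge on $(M,g)$ to a parallel unit spinor.

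If $n=4$, then $M$ is hyperk\"ahler. Its curvature is square integrable, by the argument in the proof of Theorem \ref{thm:reg}, so it is ALE \cite{BKN}. For $\Gamma=\{\pm1\}$ it is an Eguchi--Hanson space by \cite{Kr}.
\end{proof}

\section{Bubble-neck decomposition and the K3 surface}\label{sec:top}

In this section $n=4$. We consider almost parallel sequences whose spinors have pure chirality. By Remark \ref{rem:or}, we can orient the $M_i$ so that all the hyperk\"ahler limits below carry their complex orientation. Let $X$ be the limit of such a sequence, and let $z\in X$ be a singular point with group $\Gamma\subset\SU(2)$. Fix $z_i\to z$ and a small $\rho>0$ such that $K\rho^2\le1$, $B(z,4\rho)\ne X$, and $z$ is the only singular point in $B(z,4\rho)$.

\subsection{Blow-up at an orbifold singularity}

\begin{proposition}\label{prop:bubble}
After passing to a subsequence, there are points $q_i\to z$ and scales $\lambda_i\to0$ with the following properties.
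\begin{enumerate}[label=(\arabic*)]
\item The sequence $(M_i,\lambda_i^{-2}g_i,q_i)$ has a $\Gamma$-neck, with $\rho_i=\rho/\lambda_i$.
\item With suitable multiples of the $\psi_i$, it is an almost parallel sequence.
\item Its limit $X'$ is a hyperk\"ahler orbifold with asymptotic cone $\R^4/\Gamma$. It has finitely many singular points, and their groups have order less than $|\Gamma|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, \ref{F1} and Lemma \ref{lem:gap}, there is $\eta\in(0,\frac12)$ such that $d_\Gamma(q,1)\ne\eps_\Gamma$ for every nonnegative limit $(Y,q)$ satisfying
\begin{equation}\label{eq:pinch}
 \frac1{|\Gamma|}\le\frac{\vol B(q,s)}{\omega_4s^4}\le\frac1{|\Gamma|}+\eta
\end{equation}
for all $s\ge\eta$.

Let $\theta_i(q,r)$ be the Bishop--Gromov volume ratio in $M_i$. Its minimum over $q\in\bar B(z_i,\rho)$ is continuous and nonincreasing in $r$, and tends to $1$ as $r\to0$. For fixed $r$ it is at most $1/|\Gamma|+o(1)$. So it equals $1/|\Gamma|+\eta$ at some radius $\lambda_i\to0$. Let $q_i$ be a point where this minimum is attained. Any limit point of the $q_i$ has density less than one, so $q_i\to z$. By monotonicity, if $s_i\to0$ and $s_i\ge\lambda_i$, then
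\[
 1/|\Gamma|-o(1)\le\theta_i(q_i,s_i)\le1/|\Gamma|+\eta .
\]

Fix $s_0>0$ such that $d_\Gamma(z,s)<\eps_\Gamma/2$ for $s\le s_0$. Suppose that $d_\Gamma(q_i,s_i)=\eps_\Gamma$ with $\lambda_i/\eta\le s_i\le s_0$, for infinitely many $i$. Then $s_i\to0$, and the limit at the scale $s_i$ contradicts the choice of $\eta$. By continuity, $d_\Gamma(q_i,s)<\eps_\Gamma$ on $[\lambda_i/\eta,s_0]$ for large $i$.

Now let $(Y,q)$ be a limit at a scale $s_i\to0$ with $s_i/\lambda_i\to\infty$. It satisfies \eqref{eq:pinch} and $d_\Gamma(q,s)\le\eps_\Gamma$ for all $s>0$. By Lemma \ref{lem:gap}, its tangent cone at $q$ is $\R^4/\Gamma$. The ratio in \eqref{eq:pinch} is then constant, so $Y=\R^4/\Gamma$. This proves (1).

If $s_i\to0$ slowly enough, the means of $|\psi_i|^2$ on $B(q_i,s_i)$ and on $B(q_i,s_i/2)$ tend to $1$. We can arrange that $\sigma_i=s_i/\lambda_i$ is a power of two tending to infinity. Then Theorem \ref{thm:neck} gives (2).

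By Theorem \ref{thm:reg}, $X'$ is a hyperk\"ahler orbifold. By (1) and Proposition \ref{prop:eps}, it is smooth outside a compact set. By the choice of $q_i$ and $\lambda_i$, all its points have density at least $1/|\Gamma|+\eta$. This proves (3).
\end{proof}

\subsection{Topology of the bubble tree}
It remains to assemble the pieces, as Kapovitch and Lott do in \cite{KL}. Let $Y_\Gamma$ be the part of the minimal resolution of $\C^2/\Gamma$ which lies over the closed unit ball.

\begin{lemma}\label{lem:fill}
\begin{enumerate}[label=(\alph*)]
\item Every orientation preserving diffeomorphism of $S^3/\Gamma$ extends over $Y_\Gamma$.
\item Let $X'$ be as in Proposition \ref{prop:bubble}. Let $W\subset X'$ be a large compact domain whose boundary is, after rescaling, $C^\infty$ close to the unit sphere of the asymptotic cone. Then the minimal resolution of $W$ is diffeomorphic to $Y_\Gamma$, preserving orientation.
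\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every diffeomorphism of $S^3/\Gamma$ is isotopic to an isometry \cite{Mc}. Write $\SO(4)=(\SU(2)\times\SU(2))/\{\pm1\}$, with $\Gamma$ in the first factor. An orientation preserving isometry is given by a pair $(a,b)$ in which $a$ normalizes $\Gamma$. It is isotopic to $(a,1)$, which is complex linear and so lifts to the minimal resolution.

(b) Fix one of the complex structures of $X'$. The resolution of $W$ has a K\"ahler form which agrees with the given one near $\partial W$. By Gray's stability theorem, it is a symplectic filling of the link of $\C^2/\Gamma$ with its standard contact structure. It is minimal because its canonical bundle is trivial. By Ohta and Ono \cite{OO}, such a filling is unique up to symplectic deformation and diffeomorphism.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $F_i$ be the maps of Lemma \ref{lem:embed} for the regular set of $X$, and let $r>0$ be small. Along a subsequence, the domain $W_i\ni z_i$ bounded by $F_i^{-1}(\partial B(z,r))$ is diffeomorphic to $Y_\Gamma$, preserving orientation.
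\end{proposition}

\begin{proof}
We argue by induction on $|\Gamma|$, for all sequences at once. Apply Proposition \ref{prop:bubble}, and let $F_i'$ be the maps of Lemma \ref{lem:embed} for the regular set of $X'$.

The Green functions $\mathcal G_i$ of $B(q_i,\rho)$ subconverge to a harmonic function $\mathcal G$ on a punctured neighbourhood of $z$. At the scale $\lambda_i$ they subconverge to a function $\mathcal G'$ on $X'$, harmonic away from the base point. Both limits satisfy \eqref{eq:green}. So the rescalings of $\mathcal G$ at $z$, and of $\mathcal G'$ at infinity, subconverge smoothly to positive multiples of $|x|^{-2}$. The level sets of $\mathcal G$ near $z$ and of $\mathcal G'$ near infinity are therefore almost round.

Let $W=\{\mathcal G'\ge t\}$ with $t$ small. By Lemma \ref{lem:embed}(b), for large $i$ both $\partial W_i$ and $(F_i')^{-1}(\partial W)$ are isotopic to level sets of $\mathcal G_i$ in the product region $N_i$ of Lemma \ref{lem:product}. Hence $W_i$ is diffeomorphic to the domain bounded by $(F_i')^{-1}(\partial W)$.

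This domain is obtained from $W$ by replacing a small ball about each singular point, with group $\Gamma'$, by a domain in $M_i$. As $|\Gamma'|<|\Gamma|$, that domain is $Y_{\Gamma'}$ by the induction hypothesis. If $|\Gamma|=2$, there are no such points. By Lemma \ref{lem:fill}(a), the result does not depend on the gluing maps. So it is the minimal resolution of $W$, which is $Y_\Gamma$ by Lemma \ref{lem:fill}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there are counterexamples $(M_i,g_i)$ with $\eps_i\to0$. Choose harmonic spinors $\psi_i$ of pure chirality with $\fint|\psi_i|^2=1$. By \eqref{eq:lich}, $\fint|\nabla\psi_i|^2\le\eps_i/4$. With the Poincar\'e inequality, this shows that the sequence is almost parallel. By Theorem \ref{thm:reg}, it subconverges to a compact hyperk\"ahler orbifold $X$.

By Lemma \ref{lem:embed}, Proposition \ref{prop:tree} and Lemma \ref{lem:fill}(a), infinitely many $M_i$ are diffeomorphic to the minimal resolution of $X$. This is a compact K\"ahler surface with trivial canonical bundle, hence a K3 surface or a torus, which is a contradiction.

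Finally, a spin four-manifold of nonzero signature has a nonzero harmonic spinor for every metric, and it is not $T^4$.
\end{proof}

\end{document}
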